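\documentclass[aps,prd,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath}
\newcommand{\zb}{\bar z}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Stopping power of hot QCD plasma at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collisional energy loss of light quarks and gluons in a weakly coupled plasma is obtained through order $g^5$, one order beyond the existing formulas. Every $2\to2$ channel is included, with quantum statistics and with identical final partons counted correctly. Starting from the kinetic theory of Ghiglieri, Moore and Teaney, we show that the order $g^5$ collision probability equals that for tree level scattering on gluons of zero momentum. Their weight is negative and is fixed by the $O(g)$ shift of the thermal masses. Both intermediate scales cancel, leaving an expression valid to all orders in $T/E$. For $E\gg T$ it takes Bethe's form, with all constants in closed form. The quark-gluon conversion rates are found to the same order. The new term lowers the loss of a quark with $E=100\,T$ by $21\%$ already at $\alpha_s=0.01$.
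\end{abstract}
\pacs{12.38.Mh, 11.10.Wx, 12.38.Bx}
\maketitle

\section{Introduction}

A fast parton in a quark-gluon plasma loses energy by collisions and by radiation. Bjorken \cite{bjorken} estimated the collisional loss with a cut off on the momentum transfer. Screening was included by Thoma and Gyulassy \cite{tg}, and the soft and hard regions were joined in Refs.~\cite{mrow,bt,thoma}. Dutt-Mazumder, Alam, Roy and Sinha \cite{dars} went beyond the $t$ channel for light partons. They gave collision probabilities for all $2\to2$ processes, pointed out the role of identical particles, and showed that the intermediate scale cancels in the leading logarithm.

Later work has refined the order $g^4$ result. Peign\'e and Peshier \cite{pp} found the constant beyond the logarithms for a heavy quark. Constants for $t$ channel scattering of light partons were given in Ref.~\cite{qin}, and the running of the coupling was considered in Ref.~\cite{peshier}. Peign\'e and Smilga \cite{ps} stressed that the loss of a light parton should refer to the most energetic outgoing parton. More recently the distribution of the loss has been calculated \cite{jp}. Tree level rates and transport coefficients have also been evaluated in closed form, with a thermal mass inserted as a regulator \cite{orv,dokv,model}.

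None of these results contains the first correction in the coupling. It is of relative order $g$, because gluons with momentum $gT$ have occupation number $1/g$. Ghiglieri, Moore and Teaney \cite{gmt} derived the collision operator to this order, building on Refs.~\cite{ch1,ch2,photon}. Its parts depend on two intermediate scales. It has been applied to viscosity \cite{shear} and to thermalization \cite{fu}, but to our knowledge the stopping power has not been extracted from it.

We do this here. The main results are Eq.~(\ref{master}), which holds to all orders in $T/E$, and its high energy limit, the Bethe formula (\ref{bethe}). The calculation can be completed analytically because the order $g^5$ term turns out to contain the same matrix elements as the order $g^4$ term.

Section II sets up the formalism, lists what is taken from Ref.~\cite{gmt}, and states the general results. Section III treats the individual channels and compares with earlier work. In Section IV we prove that the intermediate scales cancel and derive the high energy limit. Section V is a summary. The integrals are collected in the appendix.

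\section{Formalism}

Consider a parton $a=q,g$ of energy $E$ in an $SU(N)$ plasma with $N_f$ massless flavours, at temperature $T$ and zero chemical potential. Its Casimir $C_a$ is $C_F$ or $N$. We expand in $g$ at fixed $E/T$ and drop terms exponentially small in $E/T$. Thermal energies may then be restricted to $k<E/2$, and the leading parton needs no statistical factor.

Let $\Theta_a(E,\omega)\,d\omega\,dx$ be the probability of a collision in $dx$ after which the most energetic parton, of whatever species, has energy $E'=E-\omega$. Negative $\omega$ means a gain. The stopping power is
\begin{equation}
S_a\equiv-\frac{dE}{dx}=\int d\omega\,\omega\,\Theta_a(E,\omega).
\end{equation}
We write $z=\omega/E$ and $\zb=1-z$.

Thermal partons are labelled $b=g$ for gluons and $b=f$ for quarks and antiquarks, with Bose or Fermi distributions $n_b$. Define
\begin{equation}
Z_b^0=\frac1{\pi^2}\int_0^\infty dk\,k\,n_b(k),\qquad
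Z_g^0=\frac{T^2}{6},\qquad Z_f^0=\frac{T^2}{12}.
\end{equation}
Through relative order $g$, the asymptotic masses of gluons and quarks are \cite{ch1}
\begin{equation}
M^2=g^2\sum_b\nu_bZ_b,\qquad m^2=g^2C_F\sum_bZ_b,
\end{equation}
where $\nu_g=N$, $\nu_f=N_f$, $Z_f=Z_f^0$ and
\begin{equation}
Z_g=Z_g^0+\delta Z,\qquad \delta Z=-\frac{Tm_D}{2\pi}.
\end{equation}
We put $M^2=M_0^2+\delta M^2$ and $m^2=m_0^2+\delta m^2$. The Debye mass satisfies $m_D^2=2M_0^2$.

\subsection{Processes through order $g^5$}

Ref.~\cite{gmt} shows that the collision operator at this order is the sum of four parts. They are separated by the scales $gT\ll\mu_1\ll T$ and $gT\ll\mu_2\ll\sqrt g\,T$. We draw both boundaries in the variable $-t=-(P-P')^2$, where $P$ and $P'$ belong to the incoming and the leading outgoing parton. This variable is the same for a collision and its reverse, and it equals the squared transverse momentum transfer in the soft region.

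(i) \emph{Hard scattering.} This is $2\to2$ scattering with vacuum matrix elements and $-t>\mu_1^2$, taken in the limit $\mu_1\ll T$.

(ii) \emph{Soft exchange.} Soft gluons make the energy diffuse and soft quarks change the species. The diffusion coefficient and the conversion rate are
\begin{align}
\hat q_L&=\frac{g^2C_aT}{4\pi}\left[M_0^2\ln\frac{\mu_1^2}{M_0^2}
+\delta M^2\left(\ln\frac{\mu_2^2}{M_0^2}-1\right)\right],\label{qL}\\
\Gamma^{\rm soft}_{q\to g}&=\frac{g^2C_F}{16\pi E}\left[m_0^2\ln\frac{\mu_1^2}{m_0^2}
+\delta m^2\left(\ln\frac{\mu_2^2}{m_0^2}-1\right)\right].\label{Gsoft}
\end{align}
The total rate for a gluon to convert is $N_f/C_F$ times Eq.~(\ref{Gsoft}).

(iii) \emph{Semi-collinear processes.} The parton sheds a parton $d$ with energy $\omega$ and transverse momentum $p_\perp$, while exchanging a soft gluon with the plasma. The rate is
\begin{align}
\frac{d\Gamma}{dz}&=\frac{g^2}{2\pi}\sum_d P_a^d(z)\,\kappa_a^d(z)\,[1\pm n_d(\omega)]
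\int\frac{d^2p_\perp}{(2\pi)^2}\frac{h(\Delta)}{p_\perp^4},
\qquad \Delta=\frac{p_\perp^2}{2|\omega|\zb},\label{semi}\\
h(\Delta)&=g^2T\int\frac{d^2l}{(2\pi)^2}\left[
\frac{m_D^2\,l^2}{(l^2+\Delta^2)(l^2+\Delta^2+m_D^2)}-\frac{m_D^2}{l^2+m_D^2}\right],\label{h}
\end{align}
subject to $-t=2|\omega|\Delta>\mu_2^2$. Upper signs refer to gluons. Negative $\omega$ describes the absorption of a thermal parton. The overlaps with (i) and (iv) have already been subtracted in $h$. The splitting functions $P$ and colour factors $\kappa$ are listed in Section III.

(iv) \emph{Collinear radiation.} This is the Landau-Pomeranchuk-Migdal rate \cite{amy}, with the $O(g)$ corrections to the masses and to the scattering kernel \cite{ch2}. It depends on neither $\mu_1$ nor $\mu_2$.

Beyond leading order the division of the loss into two kinds requires a convention. We call the first moment of (iv) the radiative loss, and everything else the collisional loss. The two add up to the full loss through order $g^5$. From now on $S_a$ denotes the collisional part.

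The drift due to (ii) follows from detailed balance. Diffusion with the constant coefficient $\hat q_L$ and the equilibrium $e^{-E/T}$ obeys
$\partial_t f=\frac12\hat q_L E^{-2}\partial_E[E^2(\partial_Ef+f/T)]$. Its mean loss rate is
\begin{equation}
S_a^{\rm soft}=\frac{\hat q_L}{2T}\left(1-\frac{2T}{E}\right).\label{drift}
\end{equation}
Soft quark exchange affects $S_a$ only at order $g^6$. Its rate is of order $g^4$, it transfers $\omega\sim gT$, and the part of the rate that is odd in $\omega$ is smaller by $\omega/T$.

\subsection{Collision probabilities}

For hard scattering we write $a(E)+b(k)\to c(E')+d(k')$, with $k'=k+\omega$. The label $c$ always goes to the more energetic parton. Identical final partons then need no symmetry factor, while distinct ones are counted in both orders. Let $g^4X_{ab}^d$ be the squared matrix element, averaged over the spin and colour of $a$. It is summed over all other quantum numbers compatible with the labels $b,d\in\{g,f\}$. Then
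\begin{equation}
\Theta_a^{(4)}=\frac{g^4}{128\pi^3E^2}\sum_{b,d}\int_{0<k'<E'} dk\;n_b(k)\,[1\pm n_d(k')]\,\av{X_{ab}^d},
\label{theta4}
\end{equation}
where $\av{\cdots}$ is the angular integral defined in the appendix. Introduce
\begin{equation}
A_t=\frac{s^2+u^2}{t^2},\qquad A_u=\frac{s^2+t^2}{u^2},\qquad A_s=\frac{t^2+u^2}{s^2},
\end{equation}
together with $\lambda=\min(k,k')$, $\Lambda=\lambda\max(E,E')$ and $\Pi=EE'kk'$. The appendix gives $\av1=2\lambda$ and
\begin{align}
\av{A_t}&=2\lambda+\frac{4\Pi}{|\omega|^3},&
\av{A_u}&=2\lambda+\frac{4\Pi}{(E-k')^3},&
\av{A_s}&=2\lambda-\frac{4\Pi}{(E+k)^3},\nonumber\\
\av{-s/t}&=\frac{2\Lambda}{|\omega|},&
\av{-s/u}&=\frac{2\Lambda}{E-k'},&
\av{-t/s}&=\frac{2kk'}{E+k}.\label{ang}
\end{align}
Since $s+t+u=0$, these cover every matrix element below. For $gg\to gg$ they agree with Ref.~\cite{orv}.

We turn to the semi-collinear rate. The appendix shows that the function $\rho(\Delta)=h(\Delta)/(\pi g^2\Delta^2)$ obeys two sum rules,
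\begin{equation}
\int_0^\infty d\Delta\,\rho=\delta Z,\qquad
\int_0^\infty d\Delta\,\rho\,\ln\Delta=\delta Z\,\ln m_D.\label{sumrules}
\end{equation}
Corresponding integrals occur in Refs.~\cite{gmt,photon}. For photon production their proportionality to the mass shift was noted in Ref.~\cite{photon}.

Let $X(z)$ denote a matrix element at $t=-zs$, $u=-\zb s$. In Section III we verify, channel by channel, that
\begin{equation}
\frac{4P_a^d(z)\,\kappa_a^d(z)}{z\zb}=X_{ag}^d(z).\label{identity}
\end{equation}
Changing variables from $p_\perp$ to $\Delta$ turns the integral in Eq.~(\ref{semi}) into $g^2\int d\Delta\,\rho/(8E|z|\zb)$. At fixed $\omega\ne0$ the cut off can be removed, and we obtain
\begin{equation}
\Theta_a^{(5)}=\frac{g^4\,\delta Z}{64\pi E^2}\,{\rm sgn}(\omega)\sum_d[1\pm n_d(\omega)]\,X_{ag}^d(z),
\qquad |\omega|<\frac E2.\label{theta5}
\end{equation}

This has a simple meaning. For $k\to0$, Eq.~(\ref{ang}) gives $\av X\to2kX(z)$. Hence Eq.~(\ref{theta5}) at $\omega>0$ is what Eq.~(\ref{theta4}) yields for the distribution $n_g(k)=\pi^2\delta Z\,\delta(k)/k$. The part with $\omega<0$ is the reverse process. At order $g^5$ the parton therefore scatters as if on a gluon condensate of negative density.

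\subsection{Stopping power}

Section IV shows that the sum of (i), (ii) and (iii) is
\begin{align}
S_a=\lim_{w\to0}\bigg\{&\int_{|\omega|>w}d\omega\,\omega\,\big[\Theta_a^{(4)}+\Theta_a^{(5)}\big]\nonumber\\
&+\frac{\alpha_sC_a}{2}\left(1-\frac{2T}{E}\right)
\left[2M_0^2\ln\frac{w}{w_0}+\delta M^2\ln\frac{w}{w_1}\right]\bigg\},\label{master}
\end{align}
where
\begin{equation}
w_0=\frac{e\,m_D}{2\sqrt2},\qquad w_1=\frac{e\,m_D}{4},\qquad e=2.718\ldots
\end{equation}
The integrands are elementary and no free scale remains. Eq.~(\ref{master}) is complete through order $g^5$, to all orders in $T/E$.

For $E\gg T$, up to terms suppressed by $T/E$ times logarithms, it becomes
\begin{equation}
\boxed{\;S_a=\frac{\alpha_sC_a}{2}\,M^2\ln\frac{E\,I}{M^2}
+\frac{\pi\alpha_s^2}{4}\sum_bZ_b\,J_{ab}\;}\label{bethe}
\end{equation}
where the right side is to be expanded to first order in $\delta Z$. This is the form of Bethe's ionization formula \cite{bethe}. The mean excitation energy $I$ is given by
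\begin{align}
M^2\ln I&=g^2\left[NZ_g^0\ln I_g+N_fZ_f^0\ln I_f+N\,\delta Z\ln m_D\right],\label{I}\\
I_g&=2T\,e^{-\gamma_E+\zeta'(2)/\zeta(2)}\simeq0.635\,T,\qquad I_f=2I_g.\label{Ig}
\end{align}
The constants $J_{ab}$ are
\begin{equation}
J_{ab}=\int_0^{1/2}dz\,z\left[W_{ab}(z)-\frac{8C_a\nu_b}{z^2}\right],\qquad
W_{ab}=\sum_dX_{ab}^d.\label{J}
\end{equation}

\section{Contribution of various channels}

We use the standard tree level matrix elements as tabulated in Ref.~\cite{amy}. With $U=1/(z\zb)$, the only integrals needed in Eq.~(\ref{J}) are
\begin{align}
\int_0^{1/2}dz\,z\Big(A_t+A_u-\frac2{z^2}\Big)&=\frac94-4\ln2,&
\int_0^{1/2}dz\,zA_s&=\frac7{96},\nonumber\\
\int_0^{1/2}dz\,zU&=\ln2,&\int_0^{1/2}dz\,z&=\frac18.\label{moments}
\end{align}

\subsection{Quarks}

Compton scattering leaves either the quark or the gluon in the lead:
\begin{align}
X_{qg}^g&=4C_FN A_t-4C_F^2\left(\frac us+\frac su\right),\\
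X_{qg}^f&=4C_FN A_u-4C_F^2\left(\frac ts+\frac st\right).
\end{align}
The semi-collinear factors for a softer gluon are $P_q^g=C_F(1+\zb^2)/z$ and $\kappa_q^g=C_Fz^2+N\zb$. Therefore
\begin{equation}
\frac{4P_q^g\kappa_q^g}{z\zb}=4C_FN\,\frac{1+\zb^2}{z^2}+4C_F^2\Big(\zb+\frac1\zb\Big)=X_{qg}^g(z).
\end{equation}
The case of a softer quark follows from $z\leftrightarrow\zb$. This proves Eq.~(\ref{identity}) for quarks.

On fermion targets, annihilation into gluons gives
\begin{equation}
X_{qf}^g=4C_F^2\left(\frac ut+\frac tu\right)-4C_FNA_s.
\end{equation}
The four-fermion processes are M{\o}ller and Bhabha scattering, scattering on other flavours, and annihilation into other flavours. Their sum is
\begin{equation}
X_{qf}^f=4N_fC_F(A_t+A_u+A_s)+24C_F\Big(C_F-\frac N2\Big).
\end{equation}
The last term is the sum of the M{\o}ller and Bhabha interference terms. It is constant because $s^2/tu+u^2/st+t^2/su=3$.

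Adding these expressions,
\begin{align}
W_{qg}&=4C_FN(A_t+A_u)+4C_F^2(1+U),\\
W_{qf}&=4N_fC_F(A_t+A_u+A_s)+4C_F^2(4+U)-4C_FN(3+A_s).
\end{align}
Eq.~(\ref{moments}) then gives
\begin{align}
J_{qg}&=C_FN(9-16\ln2)+C_F^2\Big(\frac12+4\ln2\Big),\\
J_{qf}&=N_fC_F\Big(\frac{223}{24}-16\ln2\Big)+C_F^2(2+4\ln2)-\frac{43}{24}C_FN.
\end{align}
For $N=3$, Eq.~(\ref{bethe}) reads
\begin{equation}
S_q=\frac{4\pi}{3}\alpha_s^2T^2\left\{\Big(1+\frac{N_f}{6}\Big)\ln\frac{ET}{m_D^2}+0.180+0.118N_f
-\frac{3m_D}{\pi T}\left[\ln\frac{E}{m_D}-0.386\right]\right\}.\label{Sq}
\end{equation}

\subsection{Gluons}

The matrix elements are
\begin{equation}
X_{gg}^g=4N^2(3+A_t+A_u+A_s),\qquad X_{gg}^f=\frac{N_f}{C_F}X_{qf}^g,
\end{equation}
and
\begin{equation}
X_{gf}^f=\frac{N_f}{C_F}X_{qg}^g,\qquad X_{gf}^g=\frac{N_f}{C_F}X_{qg}^f.
\end{equation}
The semi-collinear factors are
\begin{align}
P_g^g&=\frac{2N(1-z\zb)^2}{z\zb},&\kappa_g^g&=N(1-z\zb),\nonumber\\
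P_g^f&=N_f(z^2+\zb^2),&\kappa_g^f&=C_F-Nz\zb.
\end{align}
Here $P_g^f$ includes all flavours and both orderings of the pair. Using $z^3+\zb^3=1-3z\zb$, one finds
\begin{equation}
X_{gg}^g(z)=\frac{8N^2(1-z\zb)^3}{(z\zb)^2},\qquad
X_{gg}^f(z)=4N_f(z^2+\zb^2)\Big(\frac{C_F}{z\zb}-N\Big).
\end{equation}
These equal $4P\kappa/(z\zb)$, which completes the proof of Eq.~(\ref{identity}).

The sums over final states are
\begin{equation}
W_{gg}=4N^2(3+A_t+A_u+A_s)+4N_f\big[C_F(U-2)-NA_s\big],\qquad W_{gf}=\frac{N_f}{C_F}W_{qg},
\end{equation}
so that
\begin{equation}
J_{gg}=N^2\Big(\frac{259}{24}-16\ln2\Big)+N_fC_F(4\ln2-1)-\frac7{24}N_fN,\qquad
J_{gf}=\frac{N_f}{C_F}J_{qg}.
\end{equation}
For $N=3$,
\begin{align}
S_g=3\pi\alpha_s^2T^2\bigg\{&\Big(1+\frac{N_f}{6}\Big)\ln\frac{ET}{m_D^2}+0.202+0.163N_f\nonumber\\
&-\frac{3m_D}{\pi T}\left[\ln\frac{E}{m_D}-0.344+0.021N_f\right]\bigg\}.\label{Sg}
\end{align}

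As a check, set $C_F=N_f=N$, which corresponds to ${\cal N}=1$ supersymmetric Yang-Mills theory. All four $W_{ab}$ then coincide, and $J_{ab}=N^2(19/2-12\ln2)$ for every $a$ and $b$.

\subsection{Conversion}

The channels with $d\ne b$ turn a leading quark into a gluon, or the reverse. They add no logarithm to $S_a$, but their total rate contains one. Section IV shows that for $E\gg T$, through order $g^5$,
\begin{align}
E\,\Gamma_{q\to g}&=\frac{\alpha_sC_F}{4}\,m^2\ln\frac{E\,I'}{m^2}+\frac{\pi\alpha_s^2}{4}(Z_gK_g+Z_fK_f),\label{conv}\\
m^2\ln I'&=g^2C_F\left[Z_g^0\ln I_g+Z_f^0\ln I_f+\delta Z\ln m_D\right].
\end{align}
The constants are
\begin{align}
K_g&=\int_0^{1/2}dz\Big[X_{qg}^f-\frac{4C_F^2}{z}\Big]=\frac{C_F^2}{2}+C_FN(10-8\ln2),\\
K_f&=\int_0^{1/2}dz\Big[X_{qf}^g-\frac{4C_F^2}{z}\Big]=4C_F^2(\ln2-1)-\frac43C_FN.
\end{align}
The rate for $g\to q$ or $\bar q$ follows by exchanging $K_g$ and $K_f$ and multiplying by $N_f/C_F$.

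\subsection{Comparison with earlier results and with radiative loss}

The order $g^4$ logarithms in Eqs.~(\ref{Sq}) and (\ref{Sg}) are Bjorken's. Ref.~\cite{dars} finds a Compton logarithm larger by the factor $11/9$, because the quark is followed even when the gluon takes most of the energy. With that definition each Compton conversion counts as a loss of about $E$. By Eq.~(\ref{conv}), this adds a fraction $C_F/2N=2/9$ to the coefficient, which accounts for the difference.

The order $g^4$ constant can be tested against the heavy quark result. For this we keep only $A_t$ on fermion targets and let $z$ run up to $1$. The constant in the braces of Eq.~(\ref{Sq}) then becomes
\begin{equation}
\frac{N_f}{6}\left[\ln\frac{4I_f}{T}-\frac34\right]=0.146\,N_f,
\end{equation}
as found in Ref.~\cite{pp}.

The order $g^5$ term is negative and large. For $N_f=3$ and $E=100\,T$, its ratio to the order $g^4$ term in Eq.~(\ref{Sq}) is as follows.
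\begin{center}
\begin{tabular}{c|cccc}
$\alpha_s$&0.01&0.03&0.1&0.3\\\hline
ratio&$-0.21$&$-0.39$&$-0.79$&$-1.57$
\end{tabular}
\end{center}
The last two entries lie outside the range of the expansion, since $m_D>T$ there. The ratio of the coefficients of $\ln E$ is $\delta M^2/M_0^2$, so the correction does not fade at high energy.

Ref.~\cite{dars} defines a critical energy at which the collisional and radiative losses are equal, using $\alpha_s=0.3$. At that coupling the collisional side of the comparison is not under perturbative control. The radiative side has its own $O(g)$ correction, and we do not compute a new critical energy here.

\section{Cancellation of the intermediate scales}

\subsection{The scale $\mu_1$}

The only singularity of $S_a$ at small transfer comes from the term $4C_a\nu_bA_t$ in $X_{ab}^b$. By Eqs.~(\ref{theta4}) and (\ref{ang}), its singular part is
\begin{equation}
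\Theta_a^{(4)}\simeq\frac{g^4C_a}{8\pi^3}\,\frac{\zb}{|\omega|^3}\sum_b\nu_b\int dk\,kk'\,n_b(k)[1\pm n_b(k')].\label{sing}
\end{equation}
The statistical factor is $e^{\omega/2T}$ times a function symmetric in $k$ and $k'$. Also $\int dk\,k^2n_b(1\pm n_b)=2\pi^2TZ_b^0$. For small $\omega$, therefore,
\begin{equation}
\Theta_a^{(4)}\simeq\frac{\alpha_sC_aM_0^2\,T}{|\omega|^3}\left[1+\frac{\omega}{2T}-\frac\omega E+O(|\omega|)\right],
\end{equation}
where the $O(|\omega|)$ term is even in $\omega$. The even terms drop out of $\int d\omega\,\omega\,\Theta$ when $\omega$ and $-\omega$ are added.

To change the cut off we also need the dependence on the three-momentum transfer $q$. For $q\ll T$, Eq.~(\ref{xi2}) shows that the rate at fixed $\omega$ falls as $q^{-4}$ on $q>|\omega|$. With $y=\omega/q\in[-1,1]$, the loss from this region is thus
\begin{equation}
dS=B_0\,\frac32y^2\,dy\,\frac{dq}{q},\qquad B_0=\alpha_sC_aM_0^2\Big(1-\frac{2T}{E}\Big).
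\end{equation}
The condition $-t>\mu_1^2$ means $q>\mu_1/\sqrt{1-y^2}$, while $|\omega|>w$ means $q>w/|y|$. Both conditions are even in $y$. The hard contributions with these two cut offs differ by
\begin{equation}
S(-t>\mu_1^2)-S(|\omega|>w)=B_0\int_{-1}^1dy\,\frac32y^2\ln\frac{w\sqrt{1-y^2}}{\mu_1|y|}
=B_0\left(\ln\frac{2w}{\mu_1}-1\right).
\end{equation}
From Eqs.~(\ref{qL}) and (\ref{drift}), the soft contribution at this order is $B_0\ln(\mu_1/M_0)$. In the sum $\mu_1$ cancels, leaving $B_0\ln(w/w_0)$ with $w_0=eM_0/2$. This is the order $g^4$ part of Eq.~(\ref{master}).

The idea of fixing a regulator by matching the longitudinal diffusion coefficient appears in Ref.~\cite{york}. At the present accuracy the limit $w\to0$ must actually be taken. Setting $w=w_0$ would generate a spurious term of order $g^5$ from soft target gluons.

\subsection{The scale $\mu_2$}

For small $z$ we have $X_{ag}^g=8C_aN\zb/z^2+O(1)$. The part of $\omega\Theta_a^{(5)}$ that is even in $\omega$ therefore behaves as
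\begin{equation}
\frac{B_1}{2|\omega|},\qquad B_1=\frac{\alpha_sC_a}{2}\,\delta M^2\Big(1-\frac{2T}{E}\Big).
\end{equation}
The terms with a softer fermion are integrable at $\omega=0$.

At fixed $\Delta$, the cut off in Eq.~(\ref{semi}) is $|\omega|>\mu_2^2/2\Delta$. The weight $\rho$ is concentrated at $\Delta\sim m_D$, where this bound is much smaller than $T$. The range $\Delta\lesssim\mu_2^2/T$ has vanishing weight as $\mu_2^2/(m_DT)\to0$. The semi-collinear loss is then
\begin{equation}
\int_{|\omega|>w}d\omega\,\omega\,\Theta_a^{(5)}
+B_1\int_0^\infty d\Delta\,\frac{\rho(\Delta)}{\delta Z}\ln\frac{2w\Delta}{\mu_2^2}.
\end{equation}
By Eq.~(\ref{sumrules}), the second term equals $B_1\ln(2wm_D/\mu_2^2)$. The soft contribution at this order is $B_1[\ln(\mu_2^2/M_0^2)-1]$. In the sum $\mu_2$ cancels, leaving $B_1\ln(w/w_1)$ with $w_1=eM_0^2/2m_D$. This completes the derivation of Eq.~(\ref{master}).

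\subsection{The high energy limit}

We separate from $\Theta_a^{(4)}$ the expression (\ref{sing}) with $\zb$ replaced by $1$. Its term quadratic in $n_b$ does not contribute to $S_a$, because the integrand is odd under $k\leftrightarrow k'$. In the linear term, for $w<k\ll E$,
\begin{equation}
\int_{-k,\;|\omega|>w}^{E/2}d\omega\,\frac{\omega(k+\omega)}{|\omega|^3}=\ln\frac{kE}{2w^2}+1+O(k/E).
\end{equation}
The region $k<w$ vanishes as $w\to0$. The term proportional to $\ln(w/w_0)$ in Eq.~(\ref{master}) replaces $w$ by $w_0$. The result is
\begin{equation}
\frac{\alpha_sC_a}{2}\,g^2\sum_b\nu_bZ_b^0\ln\frac{EI_b}{M_0^2},\qquad
\ln I_b=\frac{\int dk\,k\,n_b\ln(2k/e)}{\int dk\,k\,n_b}.\label{lead}
\end{equation}
The integral $\int dk\,k^{\sigma-1}n_g$ equals $T^\sigma\Gamma(\sigma)\zeta(\sigma)$, with an extra factor $1-2^{1-\sigma}$ for fermions. Differentiating at $\sigma=2$ gives Eq.~(\ref{Ig}).

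By Eq.~(\ref{ang}), the rest of $\av X$ is at most of order $E$ when $k$ and $k'$ are thermal. That region contributes $O(g^4T^3/E)$ times logarithms. Its dependence on $\ln w$ is removed by the term $-2T/E$ in Eq.~(\ref{master}). In the region $k\ll\omega$ we may set $\av X=2kX(z)$ and $n_d(k')=0$. This gives $(g^4/64\pi)\sum_bZ_b^0J_{ab}$.

At order $g^5$ we use
\begin{equation}
{\rm sgn}(\omega)\,[1\pm n_d(\omega)]=\theta(\omega)\pm n_d(|\omega|).\label{stat}
\end{equation}
The thermal term multiplies $8C_aN/z^2$ to give an odd integrand, and it is suppressed by $T/E$ otherwise. The step function, combined with the term proportional to $\ln(w/w_1)$, gives
\begin{equation}
\frac{\alpha_sC_a}{2}\,\delta M^2\left(\ln\frac{Em_D}{M_0^2}-1\right)+\frac{g^4}{64\pi}\,\delta Z\,J_{ag}.
\end{equation}
Together with the order $g^4$ terms, this is the expansion of Eq.~(\ref{bethe}) to first order in $\delta Z$.

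It remains to derive Eq.~(\ref{conv}). Both conversion channels have the singular term $4C_F^2(-s/t)$. At leading power its angular integral is symmetric in $k$ and $k'$, also with a cut off on $t$. The terms quadratic in the distributions add up to $n_f(k)n_g(k')-n_g(k)n_f(k')$, so they cancel.

What is left is an ordinary cross section, with $z=-t/s$ at leading power. The singular term gives $\int dz/z=\ln(s/2\mu_1^2)$. The average of $\ln s=\ln[2Ek(1-\cos\theta)]$, with the weight $d^3k\,n_b/k$, is $\ln(2EI_b)$. The hard rate is therefore
\begin{equation}
\frac{g^4}{64\pi E}\sum_bZ_b^0\left[4C_F^2\ln\frac{EI_b}{\mu_1^2}+K_b\right].
\end{equation}
In the semi-collinear rate the thermal term of Eq.~(\ref{stat}) multiplies the odd function $1/z$ and drops out. The remaining integral runs over $\mu_2^2/(2E\Delta)<z<1/2$. By Eq.~(\ref{sumrules}) it gives
\begin{equation}
\frac{g^4}{64\pi E}\,\delta Z\left[4C_F^2\ln\frac{Em_D}{\mu_2^2}+K_g\right].
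\end{equation}
Adding Eq.~(\ref{Gsoft}) cancels both scales and yields Eq.~(\ref{conv}).

\section{Summary and Discussions}

We have obtained the collisional stopping power of light quarks and gluons through order $g^5$, with all channels included and no arbitrary cut off. The order $g^5$ collision probability is tree level scattering on soft gluons with the negative weight $\delta Z$. As a result, the loss at high energy obeys a Bethe formula. The corrected asymptotic mass sets both the density of scatterers and the screening scale, and the soft gluons have mean excitation energy $m_D$. The conversion rates have the same structure.

The calculation takes the decomposition of Ref.~\cite{gmt} as input and applies to a large, static plasma at weak coupling. The running of the coupling enters at order $g^6$ and is not included. The semi-collinear processes are counted as collisional, which Eq.~(\ref{theta5}) makes natural. Our result must accordingly be combined with the collinear rate (iv) to give the total loss. The size of the new term shows that leading order collisional loss should be used with caution at the couplings reached in heavy ion collisions.

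\section*{Appendix}

\emph{Angular integrals.} Let $\mathbf q=\mathbf p-\mathbf p'$, and let $\phi$ be the azimuth of $\mathbf k$ about $\mathbf q$, measured from $\mathbf p$. Then
\begin{equation}
\frac{d^3p'}{2E'}=\frac{\pi q\,dq\,dE'}{E},\qquad
\frac{d^3k}{4kk'}\,\delta(E+k-E'-k')=\frac{dk\,d\phi}{4q}.
\end{equation}
With the flux factor $1/2E$ and the remaining factor $(2\pi)^{-5}$, this gives Eq.~(\ref{theta4}), where
\begin{equation}
\av X=\int dq\int\frac{d\phi}{2\pi}\,X.
\end{equation}
At fixed energies this measure is proportional to $\prod_i(E_i\,d\Omega_i)\,\delta^3(\mathbf p+\mathbf k-\mathbf p'-\mathbf k')$. It therefore has the same form for each of the three ways of pairing the momenta.

In the $t$ channel put $\xi=(u-s)/t$, $A=E+E'$ and $B=k+k'$. The range is $|\omega|<q<\min(A,B)$, of length $2\lambda$. Resolving $s-u=(P+P')\cdot(K+K')$ along and across $\mathbf q$ gives
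\begin{equation}
\xi=\frac{AB-\sqrt{(A^2-q^2)(B^2-q^2)}\,\cos\phi}{q^2}.
\end{equation}
The azimuthal averages are $\overline\xi=AB/q^2$ and
\begin{equation}
\overline{\xi^2}-1=\frac{3A^2B^2}{2q^4}-\frac{A^2+B^2}{2q^2}-\frac12
=-\frac{d}{dq}\,\frac{(A^2-q^2)(B^2-q^2)}{2q^3}.\label{xi2}
\end{equation}
Hence $\av{\xi^2-1}=8\Pi/|\omega|^3$ and $\av\xi=2\lambda\max(A,B)/|\omega|$. The relations $A_t=(1+\xi^2)/2$ and $-s/t=(1+\xi)/2$ give the first column of Eq.~(\ref{ang}). The second column follows from $E'\leftrightarrow k'$.

In the $s$ channel put $q=|\mathbf p+\mathbf k|$, $\xi=(t-u)/s$, $A=E-k$ and $B=E'-k'$. The same azimuthal averages hold, now on the range $\max(A,B)<q<E+k$. Thus $\av{\xi^2-1}=-8\Pi/(E+k)^3$ and $\av\xi=2\lambda\min(A,B)/(E+k)$. The relations $A_s=(1+\xi^2)/2$ and $-t/s=(1-\xi)/2$ give the third column.

\emph{Sum rules.} The integral (\ref{h}) is done by partial fractions in $l^2$. With $v=\Delta/m_D$,
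\begin{equation}
\rho(\Delta)=-\frac{T}{4\pi^2}\left[\frac{\ln(1+v^2)}{v^2}+\ln\Big(1+\frac1{v^2}\Big)\right].
\end{equation}
The substitution $v\to1/v$ exchanges the two terms in $\rho\,dv$, and each term in the bracket integrates to $\pi$. Hence $\int d\Delta\,\rho=-Tm_D/2\pi=\delta Z$. The same substitution reverses the sign of $\ln v$, so $\int d\Delta\,\rho\ln v=0$. This proves Eq.~(\ref{sumrules}).

\end{document}
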